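\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollarynn}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Functor cohomology and classical algebraic groups of small rank}
\author{Claude}
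\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Touz\'e proved that extensions of strict polynomial functors compute the rational cohomology of $GL_n$, $Sp_{2n}$ and $O_{2n}$ with coefficients in a functor $F$, provided that $2n\ge\deg F$. We show that in cohomological degree $i$ it suffices that $2n\ge i+e(F)$, where $e(F)$ is the Eilenberg--Mac Lane degree of $F$. This condition is unaffected by Frobenius twists, so a bound which grows exponentially with the number of twists is replaced by a constant one. We work over any commutative ring, we include the special linear and special orthogonal groups, and we treat orthogonal groups without inverting $2$. Examples show that the ranges are sharp in most cases. Applications concern cohomological stabilization, cup products, twisted representations and finite symplectic groups.
\end{abstract}

\tableofcontents

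\section{Introduction}

Strict polynomial functors turn many questions about the rational cohomology of a classical group into $\Ext$-computations in which the group no longer appears. For $GL_n$ this goes back to Friedlander and Suslin \cite{FS} and to Franjou and Friedlander \cite{FF}. The general statement is due to Touz\'e \cite[Thm 4.5]{T}. Let $G$ be a finite product of copies of $GL_n$, $Sp_{2n}$ and the split group $O_{2n}$ over a commutative ring $\kk$. A functor $F$ with the appropriate number of variables defines a $G$-module $F_G$, and there is a natural map
$$\phi_{G,F}:\Ext^*(\Gamma^\star X,F)\to H^*(G,F_G)\;,$$
where $X$ is a functor of degree two attached to $G$. Touz\'e shows that $\phi_{G,F}$ is an isomorphism if $2n\ge\deg F$, assuming that $2$ is invertible when $G$ has an orthogonal factor.

In characteristic $p$, the hypothesis on $n$ is costly. The $r$-th Frobenius twist multiplies degrees by $p^r$, so that for a fixed group only finitely many twists of a nonconstant functor are covered. Yet the comparison with finite groups of Lie type \cite{CPSvdK} requires a fixed group and large twists. Our main purpose is to prove a comparison theorem which is uniform in $r$. We also determine how far the bound on $\deg F$ can be relaxed, and what happens to orthogonal groups when $2$ is not invertible.

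The later results on $\phi_{G,F}$ that we know of keep a hypothesis proportional to $\deg F$. This is so for the computations surveyed in \cite{TSurvey}, where special and odd orthogonal groups of large rank also appear, and for \cite[Thm 4]{DT}, which assumes $n\ge dp^r$. Groups of small rank have been studied through functors with bounded domain \cite{CJ,Janowicz} and, for one twist and large $p$, through Frobenius kernels \cite{AJ}. Ranges that are linear in the Eilenberg--Mac Lane degree are familiar for discrete groups \cite{vdK,RWW}. To our knowledge, no such range was known for $\phi_{G,F}$.

We now summarize the results.

\subsubsection*{The comparison theorem}

We index classical groups by the rank $m$ of their standard representation; thus $Sp_n$ and $O_{n,n}$ of \cite{T} are our $Sp_{2n}$ and $O_{2n}$. We write $e(F)$ for the Eilenberg--Mac Lane degree of $F$. It satisfies $e(F)\le\deg F$ and $e(F^{(r)})=e(F)$. The bounds are as follows.
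\begin{equation}\label{table}
\begin{array}{|l|c|c|c|}
\hline
G & X & \delta(G) & \nu(G,e)\\
\hline
GL_m & I\boxtimes I & 2m+1 & 2m-e\\
SL_m & I\boxtimes I & m-1 & m-1-e\\
Sp_m\ (m\text{ even}) & \Lambda^2 & m+1 & m-e\\
SO_m & S^2 & m-1 & m-1-e\\
O_m\ (2\text{ invertible in }\kk) & S^2 & 2m+1 & m-1-\lfloor e/2\rfloor\\
\hline
\end{array}
\end{equation}

\begin{theoremnn}[\ref{thm-main}, the case of one factor]
Let $G$ be one of the groups of table \eqref{table}, over a commutative ring $\kk$, and let $F$ be any functor adapted to $G$. Put $\nu=\nu(G,e(F))$. Then $\phi_{G,F}$ is bijective in degrees $i\le\nu$ and injective in degree $\nu+1$. If $\deg F\le\delta(G)$, it is bijective in all degrees.
\end{theoremnn}

\noindent
Theorem \ref{thm-main} also covers products, whose factors may have different ranks. For the groups considered in \cite{T} it has the following consequence.

\begin{corollarynn}[\ref{cor-main}]
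Let $G$ be a finite product of copies of $GL_n$, $Sp_{2n}$ and $O_{2n}$, with $2$ invertible if $O_{2n}$ occurs. Then $\phi_{G,F}$ is bijective in degree $i$ whenever
$$2n\ge\min\{\deg F,\; i+e(F)\}\;.$$
\end{corollarynn}

\noindent
The proof begins with the $\delta$-functor argument of \cite{T}, which we run for groups of arbitrary rank. The failure of $\phi_{G,F}$ to be bijective is then measured by functors whose composition factors $L_\lambda$ have many rows. The main new ingredient is theorem \ref{thm-vanish}: if $\lambda$ has $\ell$ rows, then $\Ext^i(L_\lambda,F)=0$ for $i<\ell-e(F)$. We obtain it from the weights of the cohomology of a Borel subgroup, a technique which comes from \cite{CPSvdK}.

\subsubsection*{Characteristic two and optimality}

The line $SO_m$ of the table holds over every ring, and we deduce from it the cohomology of the full orthogonal groups. For instance:

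\begin{theoremnn}[\ref{thm-two}, a special case]
Assume that $2=0$ in $\kk$, and let $z$ have degree one. There is a natural map
$$\mathbb{F}_2[z]\otimes_{\mathbb{F}_2}\Ext^*(\Gamma^\star S^2,F)\to H^*(O_{2n},F_{O_{2n}})\;.$$
It is bijective in degrees $i<2n-e(F)$, and in all degrees if $\deg F<2n$.
\end{theoremnn}

\noindent
In section \ref{subsec-sharp} we show that none of the five values of $\delta(G)$ can be increased. For $G\ne O_m$, we show that $\nu(G,e)$ cannot be increased when $2\log_2(m+3)\le e\le\delta(G)+1$. For $O_m$ we prove this only for two infinite families of pairs $(m,e)$. Optimality refers to statements valid over all the rings allowed in the table.

\subsubsection*{Some applications}

The cohomology of classical groups with coefficients in $F^{(r)}$ stabilizes in a range independent of $r$ (corollary \ref{cor-stab}). Hence the known stable computations apply to groups of small rank, as in the following extension of \cite[Cor 3.13]{FS}.

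\begin{corollarynn}[\ref{cor-ext}, a special case]
Let $\kk$ be a field of positive characteristic, and let $F_1,F_2$ be functors of degree at most $d$ with finite dimensional values. For all $r\ge0$ and all $i\le 2(n-d)$, evaluation induces an isomorphism
$$\Ext^i(F_1^{(r)},F_2^{(r)})\simeq\Ext^i_{GL_n}(F_1^{(r)}(\kk^n),F_2^{(r)}(\kk^n))\;.$$
\end{corollarynn}

\noindent
We also extend the injectivity of cup products of \cite{T} (corollary \ref{cor-cup}), and we obtain a stable range of slope two for $Sp_{2n}(\Fq)$ when $q$ is large (corollary \ref{cor-finite}).

\section{Review of functors and classical groups}\label{sec-review}

\subsection{Strict polynomial functors}

Let $\V_\kk$ be the category of finitely generated projective $\kk$-modules. We write $U^\vee$ for the dual of $U\in\V_\kk$, and $\kk[U]_d=S^d(U^\vee)=\Gamma^d(U)^\vee$ for the polynomial functions of degree $d$ on $U$.

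We denote by $\PP(s)$ the category of strict polynomial functors of finite degree with $s$ covariant variables in $\V_\kk$; see \cite[\S2.2]{T}. A contravariant variable can be made covariant by duality. We allow arbitrary $\kk$-modules as values, so that $\PP(s)$ is abelian, and we call a functor \emph{finite} if its values are finitely generated. The identity functor is $I$, and $\boxtimes$ is the external tensor product.

The category $\PP(s)$ is the direct sum of its homogeneous parts. The part of degree $d$ contains the projectives $P^d_U=\Gamma^d\Hom(U,-)$, for $U\in\V_\kk^{\times s}$. If $U=(\kk^d,\dots,\kk^d)$, then $P_U^d$ is a generator \cite[Lemma 2.3]{T}, so this part is the category of modules over a $\kk$-algebra which is free of finite rank. Extensions are computed from resolutions by such projectives, so they agree with those of \cite{T}. For a $\kk$-module $M$, the functor $J^d_{U,M}=\kk[\Hom(-,U)]_d\otimes M$ satisfies
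\begin{equation}\label{eq-yoneda}
\Hom(F,J^d_{U,M})\simeq\Hom_\kk(F(U),M)
\end{equation}
for $F$ homogeneous of degree $d$. It is injective if $M$ is, and every such $F$ embeds in an injective of this form with $U$ free. Families of homogeneous functors, such as $\Gamma^\star X=(\Gamma^dX)_{d\ge0}$, are treated degree by degree.

\subsection{Weights and the Eilenberg--Mac Lane degree}

Under the action of the diagonal torus, $F(\kk^N,\dots,\kk^N)$ splits into weight spaces $F^\mu$, where $\mu$ consists of $s$ sequences of $N$ nonnegative integers. We have $F^\mu=\Hom(\Gamma^\mu,F)$, where $\Gamma^\mu$ is the tensor product of the divided powers $\Gamma^{\mu_a}$ of the corresponding variables. We call $\mu$ (for any $N$) a weight of $F$ if $F^\mu\ne0$, and we write $\ell(\mu)$ for the number of its nonzero entries.

\begin{definition}
The integer $e(F)$ is the maximum of $\ell(\mu)$ over all the weights $\mu$ of $F$, with $e(0)=0$.
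\end{definition}

The $j$-th cross effect of $F$ on free objects $U_1,\dots,U_j$ is the sum of those weight spaces of $F(U_1\oplus\dots\oplus U_j)$ which involve every summand. So $e(F)$ is the degree of the underlying functor in the sense of \cite{EML}. We have $e(F)\le\deg F$ and $e(F\otimes F')\le e(F)+e(F')$, and $e$ does not increase on passing to a subquotient. Over a field, $e(F\boxtimes F')=e(F)+e(F')$ for nonzero functors. In characteristic $p$, precomposition by the Frobenius twist $I^{(r)}$ in each variable multiplies the weights by $p^r$, whence $e(F^{(r)})=e(F)$.

\subsection{Simple functors and Weyl functors}

Let $\kk$ be a field. The simple functors $L_\lambda$ and the Weyl functors $W_\lambda$ of $\PP(s)$ are indexed by $s$-tuples of partitions $\lambda=(\lambda^1,\dots,\lambda^s)$. They are the external tensor products of their one-variable versions. We use the following standard facts \cite[II.2, II.A]{Jantzen}, in which $<$ is the dominance order. Note that $\mu<\lambda$ implies $\ell(\mu)\ge\ell(\lambda)$.
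\begin{enumerate}
\item[(W1)] The functors $L_\lambda$ and $W_\lambda$ are nonzero on $U$ if and only if $\ell(\lambda^j)\le\dim U_j$ for all $j$.
\item[(W2)] The functor $W_\lambda$ has head $L_\lambda$, and its other composition factors $L_\mu$ satisfy $\mu<\lambda$.
\item[(W3)] We have $\Ext^1(W_\lambda,W_\mu)=0$ unless $\lambda<\mu$.
\end{enumerate}
Extensions between external tensor products of finite functors are given by the K\"unneth formula \cite[Lemma 4.1]{T}.

\subsection{Classical groups and the comparison map}

Let $V=\kk^m$ with $m\ge1$. The group $Sp_m$ preserves the standard symplectic form $\omega$. The group $O_m$ preserves the quadratic form $q=\sum_{j\le n}y_jy_{n+j}$ if $m=2n$, and $q=\sum_{j\le n}y_jy_{n+j}+y_m^2$ if $m=2n+1$. Its subgroup $SO_m$ is the kernel of the Dickson invariant for $m$ even, and of the determinant for $m$ odd. It is split reductive over $\Z$, we have $O_{2n}/SO_{2n}=\Z/2$, and $O_{2n+1}=SO_{2n+1}\times\mu_2$; see \cite[App.~C]{Conrad}.

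To each group $G$ of table \eqref{table} we attach a tuple $E$ of representations and an invariant element $x\in X(E)$:
\begin{itemize}
\item for $GL_m$ and $SL_m$, we take $E=(V^\vee,V)$ and $x=\Id_V\in V^\vee\otimes V$;
\item for $Sp_m$, we take $E=V^\vee$ and $x=\omega$;
\item for $SO_m$ and $O_m$, we take $E=V^\vee$ and $x=q$.
\end{itemize}
For a finite product $G=\prod G_j$ of such groups, we concatenate the tuples $E_j$, we let $X$ be the direct sum of the $X_j$ (each in its own variables), and we put $x=(x_j)$. A functor $F\in\PP(s)$ is \emph{adapted to $G$} if $s$ is the length of $E$. It then defines a rational $G$-module $F_G=F(E)$. Following \cite{T}, the map
$$\phi_{G,F}:\Ext^*(\Gamma^\star X,F)\to H^*(G,F_G)$$
evaluates an extension on $E$ and pulls it back along the $G$-map $\kk\to\Gamma^dX(E)$ which sends $1$ to $x^{\otimes d}$.

\begin{definition}
A graded map \emph{has range $\nu$} if it is bijective in degrees $i\le\nu$ and injective in degree $\nu+1$. It has range $\infty$ if it is bijective.
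\end{definition}

\section{A vanishing theorem for functor cohomology}\label{sec-vanish}

In this section $\kk=\Fp$ and all functors are finite. We write $\epsilon_1,\epsilon_2,\dots$ for the standard basis of the weight lattice.

\begin{lemma}\label{lm-weights}
Every weight of $F\in\PP(1)$ is a sum of at most $e(F)$ vectors of the form $p^r\epsilon_a$.
\end{lemma}
\begin{proof}
Let $\mu$ be a weight of $F$ with an entry $u$ which is neither zero nor a power of $p$. Choose $r$ such that the $r$-th digit of $u$ in base $p$ is nonzero. The composite
$$\Gamma^u\to\Gamma^{p^r}\otimes\Gamma^{u-p^r}\to\Gamma^u$$
is multiplication by $\binom{u}{p^r}$, which is nonzero by Lucas' theorem. So $\Gamma^\mu$ is a retract of $\Gamma^{\mu'}$, where $\mu'$ is obtained by replacing $u$ with the two entries $p^r$ and $u-p^r$. Hence $\mu'$ is a weight of $F$. Repeating this, we refine $\mu$ to a weight of $F$ whose nonzero entries are powers of $p$. There are at most $e(F)$ such entries.
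\end{proof}

\begin{lemma}\label{lm-borel}
Let $F\in\PP(1)$. If $\Ext^i(W_\lambda,F)\ne0$, then $\lambda$ is the sum of at most $e(F)$ vectors of the form $p^r\epsilon_a$ and at most $i$ vectors of the form $p^r(\epsilon_b-\epsilon_a)$ with $a<b$.
\end{lemma}
\begin{proof}
We may assume that $F$ is homogeneous of degree $|\lambda|$. Take $N\ge|\lambda|$. By \cite[Cor 3.13]{FS}, evaluation on $\kk^N$ identifies extensions of functors of this degree with extensions of $GL_N$-modules. Let $B$ be the upper triangular subgroup of $GL_N$, with unipotent radical $B_u$. The dual of $W_\lambda(\kk^N)$ is $\mathrm{ind}_B^{GL_N}\kk_{-\lambda}$, and the higher derived functors of induction vanish on $\kk_{-\lambda}$ by Kempf's theorem \cite[II.4.5]{Jantzen}. Therefore
$$\Ext^i(W_\lambda,F)\simeq H^i(B,F(\kk^N)\otimes\kk_{-\lambda})\;.$$
The $B$-module $F(\kk^N)$ has a filtration with one-dimensional quotients. So $H^i(B,\kk_{\mu-\lambda})\neq0$ for some weight $\mu$ of $F$. Since the diagonal torus has no higher cohomology, this means that $\lambda-\mu$ is a weight of $H^i(B_u,\kk)$.

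The group $B_u$ has a central series, stable under the torus, whose quotients are the root groups $B_\alpha\simeq\mathbb{G}_a$ with $\alpha=\epsilon_a-\epsilon_b$, $a<b$. By the Lyndon--Hochschild--Serre spectral sequences, every weight of $H^i(B_u,\kk)$ is a weight of the degree $i$ part of $\bigotimes_\alpha H^*(B_\alpha,\kk)$. The algebra $H^*(B_\alpha,\kk)$ is generated by classes of degree $1$ or $2$ whose weights have the form $-p^r\alpha$; see \cite[Thm 4.1]{CPSvdK} or \cite[I.4.27]{Jantzen}. Thus $\lambda-\mu$ is a sum of at most $i$ vectors $-p^r\alpha$. We conclude by applying lemma \ref{lm-weights} to $\mu$.
\end{proof}

\begin{theorem}\label{thm-vanish}
Let $F\in\PP(s)$ be a finite functor over $\Fp$.
\begin{enumerate}
\item[(a)] We have $\Ext^i(L_\lambda,F)=0$ for $i<\ell(\lambda)-e(F)$.
\item[(b)] If $s=1$, if $p$ is odd and if all the parts of $\lambda$ are even, then $\Ext^i(W_\lambda,F)=0$ for $2i<2\ell(\lambda)-e(F)$.
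\end{enumerate}
\end{theorem}
\begin{proof}
Assume first that $s=1$. Suppose that $\Ext^i(W_\lambda,F)\ne0$, and decompose $\lambda$ as in lemma \ref{lm-borel}. Each summand has exactly one positive coordinate. Hence $\ell(\lambda)\le e(F)+i$.

In the situation of (b), the summands have altogether at most $e(F)+2i$ nonzero coordinates, all of which are odd. A nonzero even coordinate of $\lambda$ receives at least two of them. So $2\ell(\lambda)\le e(F)+2i$, which proves (b).

We prove (a) by induction on the dominance order. Consider the exact sequence
$$\Ext^{i-1}(\mathrm{rad}\,W_\lambda,F)\to\Ext^i(L_\lambda,F)\to\Ext^i(W_\lambda,F)$$
for $i<\ell(\lambda)-e(F)$. We have just seen that the last term is zero. The first one is zero by (W2) and the induction hypothesis. This proves (a) for $s=1$.

For general $s$, we may assume that $F$ is simple, hence an external tensor product of functors $F_j$ of one variable. Then $e(F)=\sum e(F_j)$ and $\ell(\lambda)=\sum\ell(\lambda^j)$, and the K\"unneth formula gives the result.
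\end{proof}

\section{Rational cohomology via functor cohomology}\label{sec-main}

Let $G$ be a finite product of groups of table \eqref{table}. It is defined over the ring $R$, where $R=\Z[1/2]$ if some factor is an $O_m$, and $R=\Z$ otherwise. The ground ring $\kk$ is an $R$-algebra. We proceed as follows.
\begin{description}
\item[Step 1:] With no condition on $F$, we identify $H^*(G,F_G)$ with $\Ext^*(C,F)$ for a family of functors $C$, in such a way that $\phi_{G,F}$ is induced by a map $\psi:C\to\Gamma^\star X$.
\item[Step 2:] For one factor over $\Fp$, we show that the kernel and the cokernel of $\psi$ are built from partitions with many rows.
\item[Step 3:] We apply theorem \ref{thm-vanish} to settle this case.
\item[Step 4:] We pass to products and to arbitrary rings.
\end{description}

\subsection{A formula in arbitrary rank}

{\bf Step 1.} The group $G$ acts on $\Hom(E,U)$ by precomposition. We put
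$$A^d(U)=\big(\kk[\Hom(E,U)]_d\big)^G\;,\qquad C^d(U)=A^d(U)^\vee\;,$$
and we add a subscript $R$ for the same objects over $R$.

\begin{lemma}\label{lm-acyclic}
Let $U$ be a tuple of free $R$-modules of finite rank and let $M$ be an $R$-module. Then $H^i(G_R,R[\Hom(E,U)]_d\otimes M)$ is zero for $i>0$, and equals $A_R^d(U)\otimes M$ for $i=0$.
\end{lemma}
\begin{proof}
Suppose first that no factor is an $O_m$, so that $G$ is split reductive. Over a field, the algebra of polynomials on $\Hom(E,U)$ is a tensor product of symmetric algebras on the components of $E$. Each of them has a good filtration \cite[4.9]{AJ}. This includes $SO_m$ in characteristic $2$. Indeed, for $m\le2$ the group is diagonalizable. For $m\ge3$, the quotient $S^d(V^\vee)/qS^{d-2}(V^\vee)$ is the space of sections of $\mathcal{O}(d)$ on the smooth quadric $q=0$, which is a flag variety of $SO_m$.

Good filtrations are preserved by tensor products \cite[II.4.21]{Jantzen}. So the higher cohomology of the polynomial algebra vanishes over every field, and hence over $\Z$ by \cite[Lemma 3.3]{T}. The Hochschild complex of $R[\Hom(E,U)]_d$ is therefore a resolution of $A_R^d(U)$ in which all terms and all cycles are torsion free. It remains a resolution after tensoring with $M$.

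If some factors are $O_m$, we apply this to the identity component of $G$, and we take invariants under the component group. This is an exact operation, because the component group is a $2$-group and $2$ is invertible in $R$.
\end{proof}

In particular, for free $U$ the module $A^d(U)$ is free and commutes with base change. So $C^d$ is a homogeneous strict polynomial functor of degree $d$, a quotient of $P_E^d$, and $C^d=C_R^d\otimes\kk$. Let $u\in C^d(E)$ be evaluation at $\Id_E$. It is $G$-invariant, since an invariant polynomial $f$ satisfies $f(g\circ\Id_E)=f(\Id_E\circ g)=f(\Id_E)$. Evaluation on $E$ and pullback along $u$ define a morphism of $\delta$-functors
$$\theta:\Ext^*(C,F)\to H^*(G,F_G)\;.$$

Next, consider the quadratic $G$-invariant map
$$\rho_U:\Hom(E,U)\to X(U)\;,\qquad h\mapsto X(h)(x)\;.$$
It induces linear maps $\rho_U^*:\kk[X(U)]_d\to A^{2d}(U)$. Their transposes form a morphism $\psi:C^{2d}\to\Gamma^dX$. In odd degrees, $\psi$ is the map to the zero functor.

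\begin{lemma}\label{lm-unstable}
For every $F$ adapted to $G$, the map $\theta$ is an isomorphism, and $\phi_{G,F}=\theta\circ\psi^*$.
\end{lemma}
\begin{proof}
The element $\psi(u)$ is evaluation at $\rho_E(\Id_E)=x$, that is, $x^{\otimes d}$. This gives the formula for $\phi_{G,F}$.

Let $F=J^d_{U,M}$ with $U$ free and $M$ injective. Then $F_G=\kk[\Hom(E,U)]_d\otimes M$ has no higher cohomology by lemma \ref{lm-acyclic}. By \eqref{eq-yoneda} we have $\Hom(C^d,F)=A^d(U)\otimes M$, and $\theta$ is the canonical map from this module to $H^0(G,F_G)$. It is bijective by the same lemma. Every homogeneous functor has a resolution by such injectives, so $\theta$ is always an isomorphism.
\end{proof}

Let $D$ be the complex $C\xrightarrow{\psi}\Gamma^\star X$, with $\Gamma^\star X$ in degree zero. There is a long exact sequence
$$\cdots\to\Ext^i(D,F)\to\Ext^i(\Gamma^\star X,F)\xrightarrow{\phi_{G,F}}H^i(G,F_G)\to\Ext^{i+1}(D,F)\to\cdots$$
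which shows that
\begin{equation}\label{eq-range}
\phi_{G,F}\text{ has range }\nu\iff\Ext^i(D,F)=0\text{ for all }i\le\nu+1\;.
\end{equation}
Put $K=\ker\psi$ and $Q=\operatorname{coker}\psi$. These are the homology functors of $D$, so we also have a long exact sequence
\begin{equation}\label{eq-KQ}
\cdots\to\Ext^{i-2}(K,F)\to\Ext^i(Q,F)\to\Ext^i(D,F)\to\Ext^{i-1}(K,F)\to\cdots
\end{equation}

\subsection{One classical group over a prime field}

{\bf Step 2.} In this paragraph $G$ has a single factor. We shall use two facts about $\rho_U$. We write $w$, or $w_1,w_2$, for the dimensions of the components of $U$.
\begin{enumerate}
\item[(I1)] Over any field, $\rho_U^*$ is injective in the following cases: $\min(w_1,w_2)\le m$ for $GL_m$ and $SL_m$; $w\le m+1$ for $Sp_m$; $w\le m$ for $SO_m$ and $O_m$.
\item[(I2)] Over $\Q$, the map $\rho_U^*$ onto the invariants is surjective for $GL_m$, $Sp_m$ and $O_m$. It is surjective for $SL_m$ and $SO_m$ if all the components of $U$ have dimension less than $m$.
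\end{enumerate}
Fact (I2) is the first fundamental theorem of invariant theory \cite{Weyl}: the additional generators for $SL_m$ and $SO_m$ are determinants of $m$ vectors or covectors.

For (I1), we check that $\rho_U$ is dominant over an algebraically closed field. In the linear and symplectic cases, its image consists of the tensors, respectively the alternating forms, of rank at most $m$. So it is surjective under the stated conditions. In the orthogonal case with $w=m$, its image contains all the quadratic forms isomorphic to $q$. These are the forms with nonzero discriminant (half-discriminant if $m$ is odd), and they form a dense open set. The case $w<m$ follows by restricting forms to a subspace.

We do not use the first fundamental theorem in positive characteristic. For orthogonal groups in characteristic $2$, the quadratic invariants do not generate in general \cite{DF}.

\begin{lemma}\label{lm-rows}
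Let $\kk=\Fp$ and let $G$ be $GL_m$, $SL_m$, $Sp_m$ or $SO_m$. Every composition factor $L_\lambda$ of $Q$ satisfies $\ell(\lambda)\ge\nu(G,0)+2$. Every composition factor $L_\lambda$ of $K$ satisfies $\ell(\lambda)\ge\delta(G)+1$. For $GL_m$, both $\lambda^1$ and $\lambda^2$ have more than $m$ parts in either case.
\end{lemma}
\begin{proof}
If the dimensions of $U$ satisfy the condition in (I1), then $\psi_U$ is surjective, so $Q(U)=0$. If they also satisfy the condition in (I2), then $\psi_U$ is bijective over $\Q$. By lemma \ref{lm-acyclic}, in each degree the dimensions of its source and target do not depend on the field. So $\psi_U$ is bijective over $\Fp$, and $K(U)=0$.

By (W1), $L_\lambda$ is nonzero on the tuple $U$ with $\dim U_j=\ell(\lambda^j)$. If $L_\lambda$ occurs in $Q$ or $K$, this tuple must violate the corresponding conditions. For $Q$, we get $\ell(\lambda^1),\ell(\lambda^2)\ge m+1$ in the two linear cases, $\ell(\lambda)\ge m+2$ for $Sp_m$, and $\ell(\lambda)\ge m+1$ for $SO_m$. For $K$, we get the same bounds for $GL_m$ and $Sp_m$, and $\ell(\lambda)\ge m$ for $SL_m$ and $SO_m$.
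\end{proof}

\begin{lemma}\label{lm-rows-O}
Let $\kk=\Fp$ with $p$ odd and let $G=O_m$. Then $K=0$. In each degree, $Q$ has a filtration whose quotients are the $W_\lambda$, each taken once, where $\lambda$ has even parts and $\ell(\lambda)>m$.
\end{lemma}
\begin{proof}
We work over $\Fp$ and over $\Q$ at the same time. The element $-\Id_V\in O_m$ shows that $C$ is zero in odd degrees. By \cite{Boffi}, $S^d(S^2)$ has a filtration by the Schur functors indexed by the partitions of $2d$ with even parts, each taken once. As $2$ is invertible, $S^2\simeq\Gamma^2$. By duality, $Y=\Gamma^d(S^2)$ has a filtration by the corresponding $W_\lambda$.

By (W3), $\Ext^1(W_\lambda,W_\mu)=0$ if $\ell(\lambda)\le m<\ell(\mu)$. So we can reorder the filtration to get a subfunctor $Y'\subset Y$ filtered by the $W_\lambda$ with $\ell(\lambda)\le m$, such that $Y/Y'$ is filtered by the others.

We claim that $\psi(C^{2d})=Y'$. The functor $Y/Y'$ vanishes on $E$, and $C^{2d}$ is a quotient of $P^{2d}_E$. Hence $\psi(C^{2d})\subset Y'$. By (I1), the quotient $Y'/\psi(C^{2d})$ vanishes on $E$. But every simple quotient of $Y'$ is some $L_\lambda$ with $\ell(\lambda)\le m$, and so is nonzero on $E$. This proves the claim, and $Q=Y/Y'$ in degree $2d$.

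Finally, $\psi$ is injective over $\Q$ by (I2), and the dimensions of $C^{2d}(U)$ and $Y'(U)$ are the same over $\Fp$ as over $\Q$. Hence $K=0$.
\end{proof}

{\bf Step 3.} We combine these descriptions with the vanishing theorem.

\begin{lemma}\label{lm-field}
Let $G$ be a group of table \eqref{table} over $\Fp$, and let $F$ be a finite functor adapted to $G$. Then $\phi_{G,F}$ has range $\nu=\nu(G,e(F))$. It is bijective if $\deg F\le\delta(G)$.
\end{lemma}
\begin{proof}
By lemmas \ref{lm-rows} and \ref{lm-rows-O}, $K$ and $Q$ are zero in degrees at most $\delta(G)$. This gives the second assertion. For the first one, by \eqref{eq-range} and \eqref{eq-KQ} it suffices to show that
$$\Ext^i(Q,F)=0\ \text{ for }i\le\nu+1\;,\qquad\Ext^i(K,F)=0\ \text{ for }i\le\nu\;.$$
If $G\ne O_m$, we have $\nu=\nu(G,0)-e(F)$ and $\delta(G)\ge\nu(G,0)$. So both statements follow from lemma \ref{lm-rows} and theorem \ref{thm-vanish}(a). If $G=O_m$, then $K=0$. By lemma \ref{lm-rows-O} and theorem \ref{thm-vanish}(b), $\Ext^i(Q,F)=0$ for $2i<2m+2-e(F)$, that is, for $i\le m-\lfloor e(F)/2\rfloor=\nu+1$.
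\end{proof}

\subsection{Products and arbitrary rings}

{\bf Step 4.} We return to a product $G=\prod G_j$. For $F$ adapted to $G$, let $d_j(F)$ and $e_j(F)$ be its degree and its Eilenberg--Mac Lane degree in the variables attached to $G_j$. In other words, we keep only the entries of a weight which belong to these variables, and we maximize their sum, respectively the number of nonzero ones. Put
$$\nu_G(F)=\min\{\nu(G_j,e_j(F))\;:\;d_j(F)>\delta(G_j)\}\;,$$
with $\nu_G(F)=\infty$ if this set is empty. If $F'$ is a subquotient of $F$, then $\nu_G(F')\ge\nu_G(F)$.

\begin{theorem}\label{thm-main}
Let $\kk$ be a commutative ring and let $G$ be a finite product of groups of table \eqref{table}. For every functor $F$ adapted to $G$, the map
$$\phi_{G,F}:\Ext^*(\Gamma^\star X,F)\to H^*(G,F_G)$$
has range $\nu_G(F)$.
\end{theorem}
\begin{proof}
Suppose first that $\kk=\Fp$ and that $F$ is simple. Then $F=\boxtimes_jF_j$, with $F_j$ adapted to $G_j$. The map $\psi$ is the external tensor product of the maps $\psi_j$ of the factors. By the K\"unneth formula, $\psi^*$ is the tensor product of the $\psi_j^*$. Over a field, a tensor product of nonnegatively graded maps of range $\nu$ has range $\nu$. So this case follows from lemmas \ref{lm-unstable} and \ref{lm-field}.

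In general we may assume that $F$ is homogeneous, of degree $d$. Let $\nu=\nu_G(F)$. We have to prove that $\Ext^i(D,F)=0$ for $i\le\nu+1$. Since $R$ is noetherian, the degree $d$ part of $D_R$ has a resolution $P_\bullet$ by finite projective functors over $R$. The terms of $D_R$ have free values, so $P_\bullet\otimes\kk$ resolves the degree $d$ part of $D$. Hence
$$\Ext^*(D,F)=H^*(\Hom(P_\bullet,F))\;,$$
where on the right $F$ is regarded as a functor over $R$ by restriction of scalars. This operation does not change the weights, so we may assume that $\kk=R$. The right hand side commutes with filtered colimits, so we may also assume that $F$ is finite.

If the values of $F$ are torsion modules, then $F$ has finite length. Each composition factor is killed by a prime $p$, and is a simple functor over $\Fp$. The vanishing follows from the first case and from the displayed formula for $\kk=\Fp$.

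It remains to treat a finite functor $F$ with torsion free values. For each prime $p$, the sequence $0\to F\xrightarrow{p}F\to F/p\to0$ embeds $\Ext^i(D,F)/p$ in $\Ext^i(D,F/p)$. The latter is zero for $i\le\nu+1$. As $\Ext^i(D,F)$ is a finitely generated $R$-module, it is zero as well.
\end{proof}

\begin{corollary}\label{cor-main}
Let $G$ be a finite product of copies of $GL_n$, $Sp_{2n}$ and $O_{2n}$, with $2$ invertible in $\kk$ if $O_{2n}$ occurs. Then $\phi_{G,F}$ is bijective in degree $i$ whenever $2n\ge\min\{\deg F,i+e(F)\}$.
\end{corollary}
\begin{proof}
Each factor satisfies $\delta(G_j)>2n$, and $\nu(G_j,e)\ge2n-e$ for $e\ge1$. Moreover $e_j(F)\le e(F)$, and $e_j(F)=0$ implies $d_j(F)=0$.
\end{proof}

\section{Orthogonal groups over any ring, and optimality}

\subsection{Orthogonal groups without inverting two}

If $m$ is odd, then $O_m=SO_m\times\mu_2$. The group $\mu_2$ is diagonalizable and acts on $V$ by scalars. So the cohomology of $O_m$ with coefficients in $F$ is that of $SO_m$ with coefficients in the even degree part of $F$. The source of $\phi$ also depends only on this part. Thus, over any ring, theorem \ref{thm-main} holds for odd orthogonal factors with the bounds of $SO_m$.

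For even $m$ the group $\Z/2$ contributes cohomology, and $\phi$ is not bijective even for constant coefficients \cite[Remark 3.21]{T}. We now show that in our range this is the only correction needed. Let $G$ be a product of groups of table \eqref{table}. Let $\widetilde G$ be obtained from $G$ by replacing $t$ factors of the form $SO_{2n}$ by $O_{2n}$, and put $\pi=\widetilde G/G=(\Z/2)^t$. For $F$ adapted to $G$, the action of $G$ on $F_G$ extends to an action of $\widetilde G$. Choose an injective resolution $F\to J^\bullet$. We regard $\mathcal{H}(F)=\Hom(\Gamma^\star X,J^\bullet)$ as a complex of trivial $\pi$-modules, and we write $\mathbb{H}$ for hypercohomology.

\begin{theorem}\label{thm-two}
There is a map of range $\nu_G(F)$, natural in $F$:
$$\mathbb{H}^*(\pi,\mathcal{H}(F))\to H^*(\widetilde G,F_G)\;.$$
If $2=0$ in $\kk$, its source is $\mathbb{F}_2[z_1,\dots,z_t]\otimes_{\mathbb{F}_2}\Ext^*(\Gamma^\star X,F)$, where the $z_j$ have degree one.
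\end{theorem}
\begin{proof}
By lemma \ref{lm-unstable}, $J^\bullet_G$ is a resolution of $F_G$ by $\widetilde G$-modules which are $G$-acyclic. The Lyndon--Hochschild--Serre construction \cite[I.6.6]{Jantzen} therefore gives
$$H^*(\widetilde G,F_G)\simeq\mathbb{H}^*(\pi,(J_G^\bullet)^G)\;.$$
The chain map $\mathcal{H}(F)\to(J_G^\bullet)^G$, $f\mapsto f_E(x^{\otimes d})$, induces $\phi_{G,F}$ in cohomology. It is $\pi$-equivariant because $x$ is fixed by $\widetilde G$. By theorem \ref{thm-main}, its cone has no cohomology in degrees at most $\nu_G(F)$. The hypercohomology of $\pi$ with coefficients in this cone then vanishes in the same degrees, which proves the first assertion.

If $2=0$, then $\mathbb{H}^*(\pi,\mathcal{H}(F))$ is computed by the complex of $\mathbb{F}_2$-linear maps from the chain complex $C_\bullet(\pi;\mathbb{F}_2)$ to $\mathcal{H}(F)$. This chain complex is homotopy equivalent to its homology, and $H^*(\pi,\mathbb{F}_2)=\mathbb{F}_2[z_1,\dots,z_t]$.
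\end{proof}

\subsection{Optimality of the bounds}\label{subsec-sharp}

In this paragraph $\kk=\Fp$. By Pirashvili's vanishing lemma \cite[Thm 2.13]{FS} and duality, $\Ext^*(F\otimes F',I^{(r)})=0$ if $F$ and $F'$ are homogeneous of positive degree. Apply this to the exact Koszul complex
$$0\to\Gamma^{p^r}\to\Gamma^{p^r-1}\otimes\Lambda^1\to\dots\to\Lambda^{p^r}\to0\;.$$
It shows that $\Ext^*(\Lambda^{p^r},I^{(r)})$ is one-dimensional and lies in degree $p^r-1$. Now write $N=p^{r_1}+\dots+p^{r_e}$ and put $T=I^{(r_1)}\otimes\dots\otimes I^{(r_e)}$, so that $e(T)=e$. The sum-diagonal adjunction \cite[\S5.3]{T}, the exponential property of $\Lambda^*$ and the K\"unneth formula give the following known computation (compare \cite[\S7.2]{TConn}):
\begin{equation}\label{eq-T}
\Ext^*(\Lambda^N,T)\text{ is one-dimensional and lies in degree }N-e\;.
\end{equation}

\begin{proposition}\label{prop-sharp}
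Assume that one of the following holds.
\begin{enumerate}
\item[(i)] $G$ is $SL_m$, $Sp_m$ or $SO_m$, and $\delta(G)+1$ is a sum of $e$ powers of $p$.
\item[(ii)] $G=GL_m$ and $e=e'+e''$, where $m+1$ is a sum of $e'$ powers of $p$ and also a sum of $e''$ powers of $p$.
\item[(iii)] $G=O_m$, $p$ is odd and $e=2m+2$.
\item[(iv)] $G=O_m$, $p=3$, $m+1=3t$ and $e=2t$.
\end{enumerate}
Then there is a functor $F$ with $\deg F=\delta(G)+1$ and $e(F)=e$ such that $\phi_{G,F}$ does not have range $\nu(G,e)+1$.
\end{proposition}
\begin{proof}
Put $\nu=\nu(G,e)$. By \eqref{eq-range}, we need $\Ext^{\nu+2}(D,F)\ne0$.

Let $G=Sp_m$, and take $F=T$ of degree $m+2$. By lemma \ref{lm-rows}, in this degree the only possible composition factor of $K$ and $Q$ is $\Lambda^{m+2}$. Moreover $Q\ne0$, since $\rho^*$ kills the Pfaffian of size $m+2$. By \eqref{eq-T}, the groups $\Ext^*(K,F)$ and $\Ext^*(Q,F)$ are concentrated in degree $m+2-e=\nu+2$, and the second one is nonzero. We conclude by \eqref{eq-KQ}. For $GL_m$ the argument is the same, with $F=T'\boxtimes T''$ of bidegree $(m+1,m+1)$, with $\Lambda^{m+1}\boxtimes\Lambda^{m+1}$, and with the determinant of size $m+1$.

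Let $G=SO_m$, and take $F=T$ of degree $m$. In this degree $Q=0$, and the only possible composition factor of $K$ is $\Lambda^m$. Over $\Q$, the determinant of $m$ vectors is an invariant outside the image of $\rho^*$, so $K\ne0$ by comparing dimensions. Thus $\Ext^{\nu+2}(D,F)=\Ext^{m-e}(K,F)\ne0$. For $SL_m$ we argue in the same way with $F=\kk\boxtimes T$.

Let $G=O_m$. In degree $2m+2$, lemma \ref{lm-rows-O} shows that $D$ is quasi-isomorphic to $W_\lambda$ with $\lambda=(2^{m+1})$. In case (iii) we have $\nu+2=0$, and we take $F=I^{\otimes(2m+2)}$, which contains $W_\lambda$.

In case (iv) we have $\nu+2=2t$, and we take $F=(I^{(1)})^{\otimes2t}$. We use the sum-diagonal adjunction, and the filtration of $W_\lambda(U_1\oplus\dots\oplus U_{2t})$ by tensor products of skew Weyl functors \cite[II.4.11]{ABW}. They give a spectral sequence converging to $\Ext^*(W_\lambda,F)$, with first page
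$$\bigoplus_{(\sigma_1,\dots,\sigma_{2t})}\ \bigotimes_{j}\Ext^*(W_{\sigma_j},I^{(1)})\;.$$
The sum runs over the ways of building $\lambda$ by successively adding skew shapes $\sigma_j$ with three boxes. There are three kinds of such shapes $\sigma$.
\begin{itemize}
\item If $\sigma$ is disconnected, then $W_\sigma$ is a tensor product and $\Ext^*(W_\sigma,I^{(1)})=0$.
\item If $\sigma$ is a column, then $W_\sigma=\Lambda^3$, and we get one class, in degree $2$.
\item Otherwise $\sigma$ is connected with two rows. Then $W_\sigma$ is the cokernel of $\Gamma^3\hookrightarrow\Gamma^2\otimes I$, and we get one class, in degree $1$.
\end{itemize}
So the first page has one basis vector for each decomposition of $\lambda$ into successive rim hooks of length three, in degree the sum of their leg lengths. The parity of this sum depends only on $\lambda$ \cite[\S2.7]{JK}, so the spectral sequence degenerates. Cutting each of the $t$ blocks of size $3\times2$ into two rim hooks of leg length one, we obtain a nonzero class in degree $2t$.
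\end{proof}

In particular, none of the bounds $\delta(G)$ can be increased. An integer $N$ is a sum of $e$ powers of $2$ whenever $\log_2(N+1)\le e\le N$. So for $G\ne O_m$, the bound $\nu(G,e)$ is optimal whenever $2\log_2(m+3)\le e\le\delta(G)+1$. It is also optimal for $GL_m$ with $e=2$ when $m+1$ is a prime power. We do not know the best bound for the remaining pairs $(m,e)$.

\section{Applications}

\subsection{Cohomological stabilization and cup products}

Let $(G_m)$ be one of the five families of table \eqref{table}. Let $m'>m$, with $m'-m$ even in the symplectic and orthogonal cases. The standard inclusion $G_m\subset G_{m'}$ and the projection between the corresponding tuples $E$ induce a map
$$\mathrm{res}:H^*(G_{m'},F_{G_{m'}})\to H^*(G_m,F_{G_m})\;.$$

\begin{corollary}\label{cor-stab}
Over any commutative ring, $\mathrm{res}$ has range $\nu(G_m,e(F))$. In characteristic $p$, the same range holds with coefficients in $F^{(r)}$ for all $r\ge0$.
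\end{corollary}
\begin{proof}
The projection preserves the element $x$, so $\phi_{G_m,F}=\mathrm{res}\circ\phi_{G_{m'},F}$. Since $\nu(G_{m'},e)>\nu(G_m,e)$, the first assertion follows from theorem \ref{thm-main}. The second one holds because $e(F^{(r)})=e(F)$.
\end{proof}

\begin{corollary}\label{cor-cup}
Let $\kk$ be a field. Let $G$ be $GL_n$ or $Sp_{2n}$, or $O_{2n}$ if the characteristic is odd. For finite functors $F,F'$ adapted to $G$, the cup product
$$H^*(G,F_G)\otimes H^*(G,F'_G)\to H^*(G,F_G\otimes F'_G)$$
is injective in total degrees at most $\nu(G,e(F)+e(F'))$.
\end{corollary}
\begin{proof}
For groups of large rank, the cup product is injective in all degrees \cite[Cor 6.2]{T}. The maps $\mathrm{res}$ preserve cup products. By corollary \ref{cor-stab}, they are bijective in the stated degrees for each of $F$, $F'$ and $F\otimes F'$.
\end{proof}

\subsection{Extensions between twisted representations}

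\begin{corollary}\label{cor-ext}
Let $\kk$ be a field and let $F_1,F_2\in\PP(1)$ be finite. The evaluation map
$$\Ext^*(F_1,F_2)\to\Ext^*_{GL_n}(F_1(\kk^n),F_2(\kk^n))$$
has range $2n-e(F_1)-e(F_2)$.
\end{corollary}
\begin{proof}
The target is $H^*(GL_n,F_{GL_n})$ for the bifunctor $F(U_1,U_2)=F_1(U_1^\vee)^\vee\otimes F_2(U_2)$, which satisfies $e(F)\le e(F_1)+e(F_2)$. Evaluation on $\kk^n$ is the composite of evaluation on $\kk^N$ and of $\mathrm{res}$. For large $N$ the first map is bijective \cite[Cor 3.13]{FS}. We apply corollary \ref{cor-stab} to the second one.
\end{proof}

Thus the computations of $\Ext^i(F_1^{(r)},F_2^{(r)})$ in \cite{FFSS,Chalupnik}, for functors $F_1,F_2$ of degree $d$, are valid for $GL_n$ as soon as $n\ge d+i/2$. The bound of \cite[Cor 3.13]{FS} is $n\ge dp^r$.

\begin{example}
Let $\kk$ be a field of characteristic $p$. For $n\ge p^r$, the space $H^i(GL_n,\mathfrak{gl}_n^{(r)})$ is one-dimensional if $i$ is even and less than $2p^r$, and is zero otherwise \cite[Thm 4.10]{FS}. By corollary \ref{cor-ext} with $F_1=F_2=I^{(r)}$, the same answer holds for all $n$, $p$ and $r$ in degrees $i\le2n-2$.
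\end{example}

\subsection{Finite symplectic groups}

\begin{corollary}\label{cor-finite}
Let $\kk=\overline{\mathbb{F}}_p$, let $F\in\PP(1)$ be finite and let $n\ge1$. For all sufficiently large powers $q$ of $p$, the stabilization map
$$H^i(Sp_{2n+2}(\Fq),F_{Sp_{2n+2}})\to H^i(Sp_{2n}(\Fq),F_{Sp_{2n}})$$
is bijective for $i\le2n-e(F)$.
\end{corollary}
\begin{proof}
Let $G$ be $Sp_{2n}$ or $Sp_{2n+2}$. By \cite[Thm 6.6]{CPSvdK}, if we choose $r$ large enough and then $q$ large enough, restriction is an isomorphism
$$H^i(G,F_G^{(r)})\simeq H^i(G(\Fq),F_G^{(r)})\qquad\text{for }i\le2n\;.$$
So corollary \ref{cor-stab} gives the statement for $F^{(r)}$. The Frobenius map is an automorphism of both finite groups, compatible with the inclusion, so the twist can be removed.
\end{proof}

\begin{remark}
The range of corollary \ref{cor-finite} has slope two in $n$. The range of \cite{SW} for constant integral coefficients has slope one, but it holds over every field other than $\mathbb{F}_2$, whereas our bound on $q$ depends on $n$ and $F$.
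\end{remark}

\begin{thebibliography}{99}
\bibitem{ABW} K.~Akin, D.~Buchsbaum, J.~Weyman, Schur functors and Schur complexes, Adv. Math. 44 (1982), 207--278.
\bibitem{AJ} H.~H.~Andersen, J.~C.~Jantzen, Cohomology of induced representations for algebraic groups, Math. Ann. 269 (1984), 487--525.
\bibitem{Boffi} G.~Boffi, On some plethysms, Adv. Math. 89 (1991), 107--125.
\bibitem{Chalupnik} M.~Cha{\l}upnik, Derived Kan extension for strict polynomial functors, arXiv:1106.3362.
\bibitem{CJ} M.~Cha{\l}upnik, P.~Ja\'sniewski, On strict polynomial functors with bounded domain, arXiv:2205.13986.
\bibitem{CPSvdK} E.~Cline, B.~Parshall, L.~Scott, W.~van der Kallen, Rational and generic cohomology, Invent. Math. 39 (1977), 143--163.
\bibitem{Conrad} B.~Conrad, Reductive group schemes, in: Autour des sch\'emas en groupes I, Panor. Synth\`eses 42--43, Soc. Math. France, 2014.
\bibitem{DT} A.~Djament, A.~Touz\'e, Homology of strict polynomial functors over $\Fp$-linear additive categories, arXiv:2407.10502.
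\bibitem{DF} M.~Domokos, P.~Frenkel, On orthogonal invariants in characteristic 2, J. Algebra 274 (2004), 662--688.
\bibitem{EML} S.~Eilenberg, S.~Mac Lane, On the groups $H(\Pi,n)$, II, Ann. of Math. 60 (1954), 49--139.
\bibitem{FF} V.~Franjou, E.~Friedlander, Cohomology of bifunctors, Proc. London Math. Soc. 97 (2008), 514--544.
\bibitem{FFSS} V.~Franjou, E.~Friedlander, A.~Scorichenko, A.~Suslin, General linear and functor cohomology over finite fields, Ann. of Math. 150 (1999), 663--728.
\bibitem{FS} E.~Friedlander, A.~Suslin, Cohomology of finite group schemes over a field, Invent. Math. 127 (1997), 209--270.
\bibitem{JK} G.~James, A.~Kerber, The representation theory of the symmetric group, Addison-Wesley, 1981.
\bibitem{Janowicz} K.~Janowicz, Bounded functor cohomology and comparison theorem, arXiv:2609.34664.
\bibitem{Jantzen} J.~C.~Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc., 2003.
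\bibitem{RWW} O.~Randal-Williams, N.~Wahl, Homological stability for automorphism groups, Adv. Math. 318 (2017), 534--626.
\bibitem{SW} D.~Sprehn, N.~Wahl, Homological stability for classical groups, arXiv:1812.08742.
\bibitem{T} A.~Touz\'e, Cohomology of classical algebraic groups from the functorial viewpoint, Adv. Math. 225 (2010), 33--68; arXiv:0902.4459.
\bibitem{TConn} A.~Touz\'e, Connectedness of cup products for polynomial representations of $GL_n$ and applications, arXiv:1508.06049.
\bibitem{TSurvey} A.~Touz\'e, Cohomology of algebraic groups with coefficients in twisted representations, arXiv:1810.01631.
\bibitem{vdK} W.~van der Kallen, Homology stability for linear groups, Invent. Math. 60 (1980), 269--295.
\bibitem{Weyl} H.~Weyl, The classical groups, Princeton University Press, 1939.
\end{thebibliography}
\end{document}
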